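# Every functor of planar polycategories embeds fully in a bifibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanco proved that the planar polycategories bifibred over the terminal polycategory are the non-symmetric ∗-autonomous categories. We extend this to a representation theorem with an arbitrary base and no lifting hypothesis: every functor of small planar polycategories is a full restriction of a bifibration between ∗-autonomous categories. For linearly distributive categories the embeddings preserve both products and both units. In particular, every non-commutative bimonoid embeds in a complemented one, which answers a question of Galatos and Přenosil. A finite example shows that, unlike in the symmetric case, tensors and pars need not be preservable when only some of them exist.

## 1. Introduction

Polycategories are planar unless stated otherwise. Linearly distributive and ∗-autonomous categories are not assumed symmetric.

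### Previous results

The main theorem of Blanco's thesis [Bl, Theorem 4.2.3], from joint work with Zeilberger [BZ], says that $P\to\mathbf 1$ is a bifibration exactly when $P$ is the polycategory of a ∗-autonomous category. The closest results beyond it are these.

- Hyland [Hy] embedded every *symmetric* polycategory fully in a ∗-autonomous category. Shulman [S1] made this embedding preserve any chosen existing tensors and pars, and deduced conservativity theorems. These proofs use exchange, and freely adding symmetric actions to a planar polycategory does not give a symmetric one [Ko, Example 1.3], [S2, §2].
- Galatos and Přenosil [GP] embedded every *commutative* bimonoid (a posetal linearly distributive category) in a complemented one. Their Problem 1 asks whether commutativity can be dropped.
- Blute, Cockett, Seely and Trimble [BCST] used proof nets to prove conservativity of the passage from linearly distributive to ∗-autonomous categories.
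- Over general bases, Clarke, Scherer and Zeilberger [CSZ] constructed the free bifibration on a functor of ordinary categories, and described it as a step towards the polycategorical case. Merzouga [Me] constructed planar bifibrations from indexed data over a linearly distributive base.

### Results

**Theorem 1.** Let $p:E\to B$ be any functor of small planar polycategories.

**(a)** There is a commutative square
$$\begin{array}{ccc}E&\xrightarrow{\ j_E\ }&Q'\\ {\scriptstyle p}\downarrow&&\downarrow{\scriptstyle q}\\ B&\xrightarrow{\ j_B\ }&Q\end{array}$$
in which $Q,Q'$ are the polycategories of ∗-autonomous categories, $q$ is a bifibration, and $j_E,j_B$ are fully faithful.

**(b)** The functor $p$ factors as a fully faithful functor $j:E\to\widehat E$ followed by a bifibration $\widehat E\to B$, with $\widehat E$ small.

**(c)** If $E$ and $B$ have all tensors and pars and $p$ preserves them, then $j_E,j_B,j$ can be chosen to preserve them, units included.

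**Corollary 2.** Up to equivalence, small planar polycategories are exactly the full subpolycategories of small ∗-autonomous categories. Small linearly distributive categories are exactly those that are closed under ⊗, ⅋ and the two units.

If $P\to\mathbf 1$ is a bifibration, the image of $P$ is also closed under duals, so it is ∗-autonomous. Thus the reconstruction of a ∗-autonomous category in Blanco's theorem is a special case.

**Corollary 3.** The universal functor from a small planar polycategory, or a small linearly distributive category, to the free ∗-autonomous category on it is fully faithful.

**Corollary 4.** Every bimonoid embeds in a bimonoid in which each element has a left and a right complement.

The hypothesis in (c) that *all* tensors and pars exist cannot be dropped. In other words, the planar analogue of Shulman's preservation theorem is false.

**Proposition 5.** There is a finite planar polycategory with a tensor and a par such that no full functor into a linearly distributive category preserves both.

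To my knowledge, Theorem 1 and Proposition 5 are new. Corollary 4 answers the first question of [GP, Problem 1]. Nothing is claimed about preserving lattice operations. The linearly distributive part of Corollary 3 is a statement of the kind proved in [BCST]. I do not use that paper, and have not determined how far its argument covers the planar case.

The proof first adjoins iterated duals by means of trees (§§3–4). Its central step shows that tensors survive this (§5). It then applies a relative Chu construction (§6).

Several ideas are borrowed. Integer-indexed duals are standard in free autonomous categories [De]. The bi-infinite Chu construction is Barr's [Ba], and has a polycategorical form in [CKS]. Applying a Chu construction to presheaves follows [Hy, S1]. The graphs generated by planar cuts are characterised in [DP], which is related to the existence half of Lemma 7.

## 2. Conventions

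In a planar polycategory, the cut of $f:\Gamma\to\Delta_1,A,\Delta_2$ with $g:\Gamma_1,A,\Gamma_2\to\Delta$ is
$$g\circ_A f:\Gamma_1,\Gamma,\Gamma_2\to\Delta_1,\Delta,\Delta_2 .\tag{1}$$
It is defined when, for each $i=1,2$, one of $\Gamma_i,\Delta_i$ is empty. The unit, associativity and interchange laws hold whenever both sides are defined. We write $\overline\Delta$ for the reverse of a list $\Delta$.

A *tensor* is a polymap $\mu:\Gamma\to A$ such that cutting with $\mu$ gives bijections $P(\Gamma_1,A,\Gamma_2;\Delta)\to P(\Gamma_1,\Gamma,\Gamma_2;\Delta)$. A *par* $\nu:A\to\Delta$ is dual. Empty lists are allowed. A polycategory is *representable* if every list has a tensor and a par.

A *place* of a polymap is one of its inputs or outputs. Given $q:E\to B$, a polymap $\varphi$ is *cartesian* at a place if all squares of hom-sets formed by cutting with $\varphi$ there, cutting with $q\varphi$, and applying $q$ are pullbacks. The functor $q$ is a *bifibration* if, given a polymap of $B$, one of its places, and lifts of the objects at all other places, there is a lift that is cartesian at that place.

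We use three known facts.

- **(F1)** [CS], [Bl, Ch. 2]. Representable polycategories correspond to linearly distributive categories. Polymaps $\Gamma\to\Delta$ are morphisms from the tensor of $\Gamma$ to the par of $\Delta$. A ∗-autonomous category is linearly distributive, its dualising object is the unit of par, and every object has left and right duals.
- **(F2)** [Ba], [BD]. A monoidal category $C$ is ∗-autonomous if it has an object $\bot$, an anti-equivalence $D$, and natural bijections $C(X\otimes Y,\bot)\cong C(X,DY)$.
- **(F3)** [Bl, Ch. 4]. Bifibrations are closed under composition and pullback, and a cartesian polymap over a cartesian polymap is cartesian for the composite functor. Bifibrations over $\mathbf 1$ are ∗-autonomous categories.

## 3. Trees

A *tree* over a polycategory $P$ is a finite nonempty tree whose vertices are labelled by polymaps. Each edge joins an output of one vertex to an input of another carrying the same object. Each place is used at most once, and the unused places are the *legs*. Trees are taken up to isomorphism.

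An edge need not satisfy the planarity condition in (1). If it does, it is *contractible*, and $T/e$ denotes the result of performing the cut along that edge $e$.

Give a vertex $A_1,\dots,A_m\to B_1,\dots,B_n$ the cyclic word
$$L\,A_1\cdots A_m\,R\,B_n\cdots B_1 ,$$
and call $L,R$ its *markers*. The *contour* of $T$ is the cyclic word obtained by reading these words with the following rule. On reaching an end of an edge $e$, record a *side* of $e$, jump to the other end, and continue after it.

The contour contains every leg and every marker once. It contains two sides of each edge $e$: the side $R_e^{-1}$ crosses from output to input, and $L_e^{-1}$ crosses back.

The only markers that can be adjacent to $R_e^{-1}$ are $R$'s, and there is one exactly when $e$ uses a last output or a last input. The same holds for $L_e^{-1}$, with $L$ and first places. Hence:

> An edge is contractible if and only if each of its sides is adjacent to a marker. Contracting it deletes from the contour each of its sides together with one adjacent marker.

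Two distinct contractible edges *conflict* if the contour contains a subword
$$x\,s\,m\,s'\,y,\tag{2}$$
where $s$ is a side of one, $s'$ is a side of the other, $m$ is a marker, and $x,y$ are not markers.

**Lemma 6.** Let $d\ne e$ be contractible. If they conflict, then $d$ is not contractible in $T/e$. Otherwise each is contractible after the other, and $T/d/e=T/e/d$.

*Proof.* In (2), neither $x$ nor $y$ is a side of $d$ or $e$, because $T$ has no cycles and every vertex has markers. So contracting one edge leaves a side of the other between $x$ and $y$.

If there is no conflict, the four sides can be assigned four distinct adjacent markers, so both orders are possible. The results agree by associativity or interchange if the edges share a vertex, and trivially otherwise. ∎

A *gap* is the part of the contour between two cyclically consecutive legs. Its *charge* is its number of markers minus its number of sides. Contraction preserves charges. If there are legs, the charges sum to $2$. A tree is *good* if no gap has negative charge. In particular, trees without legs are good.

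**Lemma 7 (pasting).** A tree can be contracted to a single vertex if and only if it is good. The resulting polymap is independent of the order of contraction.

*Proof.* One-vertex trees are good, which gives necessity. Now let $T$ be good.

A *run* is a maximal nonempty string of consecutive sides. Each run has a marker next to at least one of its ends, since otherwise it would be a gap of negative charge. Choose such an end for each run, and let each side in the run *point* to its neighbour in that direction.

A side crosses its edge, so it points towards one endpoint $v$ of that edge. The letter it points to is either a marker of $v$ or a side of another edge at $v$. In the second case, that side points away from $v$.

*Claim.* Suppose a side of $e$ points towards $v$, to another side. Then the component of $T-e$ containing $v$ has a contractible edge $d$. Moreover, if $d$ meets $v$, then one of the two arcs between $e$ and $d$ in the word of $v$ contains no marker.

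We use induction on the size of the component. Let $e_1$ be the edge whose side is pointed to. One side of $e_1$ points away from $v$. There are three cases.

- If some side of $e_1$ points away from $v$ to a side, apply induction to $e_1$. The edge obtained does not meet $v$.
- If both sides of $e_1$ point to markers, take $d=e_1$.
- Otherwise the second side of $e_1$ points towards $v$, to a side of the next edge $e_2$ round $v$. Repeat with $e_2$.

The repetition moves round $v$ in a fixed direction without passing a marker, so it stops before returning to $e$. This proves the claim.

For any edge, either both sides point to markers or the claim applies. So a good tree with an edge has a contractible edge. Contraction preserves goodness, and existence follows.

For uniqueness, use induction on the number of edges. We must show that $T/e$ and $T/e'$ have the same value for any contractible $e,e'$. If they do not conflict, this follows from Lemma 6.

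Suppose they conflict as in (2), with $s$ a side of $e$ and $s'$ a side of $e'$. The string formed by the run of $s$, the marker $m$, and the run of $s'$ has negative charge. It is therefore not a whole gap, and has a marker next to one end. By symmetry, suppose this is the end beyond $s'$.

Then $y$ is a side, and we may direct the run of $s'$ away from $m$. The claim gives a contractible edge $d$ beyond the endpoint $v$ of $e'$ that is not on $e$. The edges $d,e$ share no vertex, so they do not conflict. If $d,e'$ meet, they meet at $v$. One arc between them then has no marker and the other has two, so they do not conflict either. Thus $T/e$, $T/d$ and $T/e'$ have the same value. ∎

## 4. Adjoining duals

### 4.1 Paired multicategories

A *multicategory with forms* is a polycategory $M$ whose polymaps have at most one output. We write $M(w;a)$ for its *multimaps* $w\to a$, and $M(w)$ for its *forms*, the polymaps with no output. We call its cuts *substitutions*.

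We call $M$ *paired* if it is equipped with a bijection $a\mapsto a^+$ on objects and forms $\varepsilon_a\in M(a,a^+)$ such that the maps
$$\varepsilon_a(-,1):M(w;a)\to M(w,a^+),\qquad \varepsilon_a(1,-):M(w;a^+)\to M(a,w)\tag{3}$$
are bijections. A *paired functor* preserves $+$ and $\varepsilon$ strictly. The bijections (3) give *rotations* $M(a,w)\cong M(w,a^{++})$. These commute with paired functors and with substitution into $w$.

Let $q:M\to K$ be a paired functor. A multimap $\varphi:w\to a$ is *opcartesian* if every substitution map $M(u,a,v)\to M(u,w,v)$ forms a pullback square with its counterpart in $K$. It is *universal* if these maps are bijections. By rotation, it suffices to check either property for empty $u$. By (3), the same property then holds for substitution into multimaps.

Suppose now that $Q$ is a polycategory with a bijection $+$ on objects and dualities $\varepsilon_a:a,a^+\to()$, $\eta_a:()\to a^+,a$. Cutting with $\varepsilon$ or $\eta$ *bends* an outermost output into an input, or conversely. These operations are mutually inverse, by Lemma 7 and the triangle identities.

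Hence the part $Q_{\le1}$ consisting of polymaps with at most one output is paired. Bending all outputs gives bijections
$$Q(\Gamma;\Delta)\to Q_{\le1}(\Gamma,\overline\Delta{}^{+}),\qquad f\mapsto f^\flat .$$
For $f,g$ as in (1), we have
$$\begin{aligned}
\Delta_1=\varnothing:&\quad (g\circ_Af)^\flat=g^\flat\circ_A f', &&\text{where }\varepsilon_A(f',1)=f^\flat;\\
\Gamma_1=\varnothing:&\quad (g\circ_Af)^\flat=f^\flat\circ_{A^+} g', &&\text{where }\varepsilon_A(1,g')=g^\flat .
\end{aligned}\tag{4}$$
In the first line, both sides are values of the same tree. In the second, $g'=g^\flat\circ_A\eta_A$, and the trees agree after cancelling $\varepsilon_A$ against $\eta_A$. So (4) follows from Lemma 7. Every planar cut falls under at least one of these two cases.

**Lemma 8.** A paired multicategory $M$ in which every word is the source of a universal multimap is $Q_{\le1}$ for the polycategory $Q$ of a ∗-autonomous category, with the $\varepsilon_a$ as counits of dualities.

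*Proof.* The universal multimaps make $M$ the multicategory of a monoidal category $C$, with unit $I$. Put $\bot=I^+$. Forms are represented by $\bot$, since $M(w;I^+)\cong M(I,w)\cong M(w)$.

Let $D$ be the inverse of $+$. By (3), $C(X\otimes Y,\bot)\cong C(X,DY)$, which makes $D$ a contravariant functor. It is bijective on objects, and it is fully faithful because
$$C(Y,Z)\cong C(DZ\otimes Y,\bot)\cong C(DZ,DY).$$
Now apply (F2) and (F1). Both $(a^+,\varepsilon_a)$ and a suitable dual of $a$ represent $x\mapsto M(a,x)$. They are therefore isomorphic, so $\varepsilon_a$ is a counit. ∎

**Lemma 9.** Let $Q',Q$ be polycategories with dualities as above. A paired functor $q:Q'_{\le1}\to Q_{\le1}$ extends to a functor $Q'\to Q$. If every multimap $qw\to c$ has an opcartesian lift with source $w$, the extension is a bifibration.

*Proof.* Define $(qf)^\flat=q(f^\flat)$. This preserves identities, and it preserves cuts by (4).

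By the first line of (4), an opcartesian multimap is cartesian at its output. By the second, a polymap $g:A\to\Delta$ is cartesian at its input if $g':\overline\Delta{}^+\to A^+$ is opcartesian. So cartesian lifts exist at an only output and at an only input.

For a general output, bend the other outputs into inputs, lift to some $\varphi_0$, and bend back to get $\varphi$. Suppose a cut $\xi\circ\varphi$ at the chosen output is defined. Planarity ensures that the bent inputs are still outermost in $\xi\circ\varphi_0$. By Lemma 7, bending them back gives $\xi\circ\varphi$. Each square for $\varphi$ is therefore isomorphic to a square for $\varphi_0$, and is a pullback. Inputs are treated dually. ∎

In the same way, a universal multimap is a tensor, and $g:A\to\Delta$ is a par if $g'$ is universal.

### 4.2 The paired multicategory of trees

For a small polycategory $P$, define $H=H(P)$ as follows.

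- The objects are symbols $A^n$, with $A\in P$ and *level* $n\in\mathbb Z$. Put $(A^n)^+=A^{n+1}$.
- A form on $A_1^{n_1},\dots,A_r^{n_r}$ is represented by a tree whose legs are numbered $1,\dots,r$ in contour order. Leg $i$ carries $A_i$, and is an input exactly when $n_i$ is even. For $i<r$, the gap from leg $i$ to leg $i+1$ has charge $n_{i+1}-n_i$.
- Trees are identified under the equivalence relation generated by contraction.
- Multimaps are defined by $H(w;a)=H(w,a^+)$. To substitute such a multimap for a leg $a$ of another tree, join its last leg to that leg by a new edge.

The gap from leg $r$ back to leg $1$ has charge $n_1+2-n_r$. Using this, we check that substitution gives the right charges. Substitute $w\to a$ into a form on $u,a,v$, and write $|x|$ for the level of $x$.

- From the last letter $x$ of $u$ to the first letter $y$ of $w$, the charge is $(|a|-|x|)-1+(|y|+1-|a|)=|y|-|x|$.
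- From the last letter $y$ of $w$ to the first letter $z$ of $v$, it is $(|a|+1-|y|)-1+(|z|-|a|)=|z|-|y|$.
- If $w$ is empty, the attached branch contributes $-1+2-1=0$.

Associativity and interchange hold because both sides are the same tree. The vertex $\mathrm{id}_A$ provides both the identity of $A^n$ and $\varepsilon_{A^n}$. The maps (3) are then the identity and a cyclic renumbering of legs. So $H(P)$ is paired, and it is functorial in $P$.

A polymap $f:\Gamma\to\Delta$ gives a one-vertex tree $[f]\in H(\Gamma^0,\overline\Delta{}^1)$. Every tree representing a form on this word is good. By Lemma 7, $f\mapsto[f]$ is a bijection. Formulas (4) hold with $[-]$ in place of $(-)^\flat$, since their right sides are the two-vertex tree that contracts to $g\circ f$. We obtain:

**Lemma 10.** A fully faithful paired functor $J:H(P)\to Q_{\le1}$ induces a fully faithful functor $j:P\to Q$, given by $jA=J(A^0)$ and $(jf)^\flat=J[f]$. ∎

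## 5. Tensors survive

**Proposition 11.** Let $P$ be representable. For every tensor $\mu:\Gamma\to A$ and even $n$, the vertex $\mu$ is a universal multimap $\Gamma^n\to A^n$ of $H(P)$. For every par $\nu:A\to\Delta$ and odd $n$, the vertex $\nu$ is a universal multimap $\overline\Delta{}^n\to A^n$.

*Proof.* Unary tensors and pars are isomorphisms, and longer ones are composites of binary ones up to isomorphism. So it suffices to treat the binary and nullary cases. Fix a tensor and a par for every pair of objects.

We first show that substituting a binary tensor gives a bijection
$$H(u,(A\otimes B)^n,v)\to H(u,A^n,B^n,v).\tag{5}$$
The argument for a binary par is the same. For a tree representing an element on the right, let $\gamma$ be the gap from the leg $A$ to the leg $B$. It has charge $0$.

**Step 1: cleaning.** Call a tree *clean* if no edge has both sides in $\gamma$.

If an edge has both sides in $\gamma$, they enclose a branch without legs. This branch contains a vertex with only one place. The edge at that vertex is contractible and conflicts with nothing, because its two sides enclose exactly the two markers of the vertex.

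Contract such edges within $\gamma$ until none remain. By Lemma 6, these contractions commute with all others. Induction on the number of edges shows that the resulting clean tree $T^\circ$ is well defined, and that $(T/d)^\circ$ is either $T^\circ$ or a contraction of $T^\circ$. So the right side of (5) is the set of clean trees modulo contractions between clean trees.

In a clean tree, $\gamma$ follows the path $v_0,\dots,v_\ell$ from the leg $A$ to the leg $B$. Call $\ell$ the *length* of the tree. If $c_i\in\{0,1,2\}$ is the number of markers of $v_i$ in $\gamma$, then
$$c_0+\dots+c_\ell=\ell .$$
Contracting an edge on the path lowers the length by one. Contracting any other edge leaves the sequence $(c_i)$ unchanged.

Let $\mathcal T_\ell$ be the set of clean trees of length at most $\ell$, modulo contractions between such trees. The right side of (5) is the colimit of $\mathcal T_0\to\mathcal T_1\to\cdots$.

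At length $0$, the legs $A,B$ are consecutive inputs of one vertex, which factors uniquely through the tensor. This factorisation affects the contractibility of no edge, and it commutes with contraction. So it identifies $\mathcal T_0$ with the left side of (5). It remains to prove that $\mathcal T_{\ell-1}\to\mathcal T_\ell$ is bijective for $\ell\ge1$.

**Step 2: shortening.** For each possible sequence $(c_0,\dots,c_\ell)$, fix an index $i$ and a direction $\delta=\pm1$ such that
$$c_i=0,\qquad c_{i+\delta}\ge1,\qquad (c_{i+\delta},c_{i+2\delta})\ne(1,0).\tag{6}$$
The last condition is vacuous if $i+2\delta$ is out of range.

Such a choice exists. Some entry is $0$. If some entry is $2$, take a $0$ and a $2$ at minimal distance, and go from the $0$ towards the $2$. Otherwise exactly one entry is $0$, and any available direction works.

Let $T$ have length $\ell$, and let $e$ join $v_i$ to $v_{i+\delta}$. Since $c_i=0$, the path enters and leaves $v_i$ through two consecutive inputs or two consecutive outputs. Factor $v_i$ through the fixed tensor or par of these two objects.

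This gives a clean tree $T'$ of length $\ell$. It has a new vertex $t$ on the path and a new edge $e_0$ off the path, with $T'/e_0=T$. The cyclic word of $t$ consists of its two places on the path, a marker, the end of $e_0$, and a marker.

The edge $e$ is contractible in $T'$. Its side in $\gamma$ is next to a marker of $v_{i+\delta}$, and its other side is next to a marker of $t$. Moreover,
$$e\text{ conflicts with no edge of }T'\text{ except possibly }e_0.\tag{7}$$
Indeed, (6) excludes a conflict at the side in $\gamma$. At the other side, the adjacent marker of $t$ lies between $e$ and $e_0$.

Put $\rho(T)=T'/e$, which has length $\ell-1$. Put $\rho(T)=T$ for shorter trees. In either case $T$ and $\rho(T)$ are equal in $\mathcal T_\ell$. So $\rho$ will be the required inverse once we show that it respects contractions.

**Step 3: invariance.** Let $T$ have length $\ell$, and let $d$ be contractible in $T$. An end of an edge that is a first or last place in $T$ remains so in $T'$. Hence $d$ is contractible in $T'$. It does not conflict with $e_0$, by Lemma 6, because it is contractible in $T'/e_0$. We now use Lemma 6 and (7) in three cases.

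- If $d=e$, then $T/d=T'/e/e_0=\rho(T)/e_0$.
- If $d\neq e$ lies on the path, then
$$T/d=T'/d/e_0\ \sim\ T'/d\ \sim\ T'/d/e=\rho(T)/d\ \sim\ \rho(T),$$
where each $\sim$ is a single contraction or its reverse. All these trees have length less than $\ell$.
- If $d$ is off the path, it does not meet $t$. Since $T'/d/e_0=T/d$, uniqueness of factorisation through $t$ gives $T'/d=(T/d)'$. Hence $\rho(T/d)=T'/d/e=\rho(T)/d$.

In each case $\rho(T/d)=\rho(T)$ in $\mathcal T_{\ell-1}$. This proves (5).

**Step 4: units.** Let $I,\bot$ be the units of $P$. Put $U_n=I^n$ for even $n$ and $U_n=\bot^n$ for odd $n$. Let $\iota_n:()\to U_n$ be the multimap given by the nullary tensor or par. By rotation, we must show that substituting $\iota_n$ gives a bijection
$$H(U_n,v)\to H(v).\tag{8}$$

Suppose first that $v$ is empty, or is one letter of level $n$, $n+1$ or $n+2$. Then all trees involved are good. By Lemma 7, (8) is one of the defining bijections of $I$ or $\bot$ in $P$.

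It follows that $H(U_n;a)\to H(;a)$ is bijective whenever $a$ has level $n-1$, $n$ or $n+1$. So there are unique maps $U_n\rightleftarrows U_{n+1}$ carrying $\iota_n$ and $\iota_{n+1}$ to each other. By uniqueness they are mutually inverse. All the pairs $(U_n,\iota_n)$ are therefore isomorphic.

For a general nonempty word $v=a,v'$, we may thus assume that $a$ has level $n$. The binary case gives a universal multimap $U_n,a\to b$. Its composite with $\iota_n$ is an isomorphism $a\to b$, coming from a unit isomorphism of $P$. In
$$H(b,v')\to H(U_n,a,v')\to H(a,v'),$$
the first map and the composite are bijective. So the second map is bijective too. ∎

## 6. A relative Chu construction

### 6.1 Chu multicategories

Let $N$ be a multicategory with forms. An object of $\mathrm{Chu}(N)$ is a sequence $X=(X_n)_{n\in\mathbb Z}$ of objects of $N$, with forms $\varepsilon_n\in N(X_n,X_{n+1})$. Put $(X^+)_n=X_{n+1}$.

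For a word $w=X^1,\dots,X^r$, write $w_n=X^1_n,\dots,X^r_n$. If $r\ge1$, its *helix* is the bi-infinite word $\cdots w_{-2}\,w_0\,w_2\cdots$. A *window* is a string of $r$ consecutive entries of the helix.

A form on $w$ assigns to each entry $X^i_n$ of the helix a *component*, which is a multimap from the next $r-1$ entries to $X^i_{n+1}$. For every window we require
$$\varepsilon(1,\sigma)=\varepsilon(\tau,1),\tag{9}$$
where $\sigma$ is the component at its first entry and $\tau$ is the component at the entry just before it. The common value is the *window form*. A form on the empty word is an element of $N()$.

A multimap $\varphi:w\to Y$ is a form on $w,Y^+$. Its components at the copies of $Y^+$ are its *principal components* $\varphi_n:w_n\to Y_n$, for even $n$.

Let $\psi$ be a form on $u,Y,v$, with components $\psi^Y_n:v_n,u_{n+2}\to Y_{n+1}$ at the copies of $Y$. Define $\psi\circ\varphi$ as follows.

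- At an entry coming from $u$ or $v$, take the component of $\psi$. Its source contains one copy $Y_n$ of the distinguished letter. Substitute $\varphi_n$ there.
- At an entry coming from $w$, take the component of $\varphi$. Its source contains one copy $Y_{n+1}$ of the last letter. Substitute $\psi^Y_n$ there.

We check (9). The new helix consists of alternating blocks $w_n$ and $v_nu_{n+2}$. For a window that does not start at the beginning of a block, (9) is an equation of $\varphi$ or $\psi$ with a component substituted into it. For the other windows, put
$$\alpha_n=\varepsilon_n(\varphi_n,\psi^Y_n),\qquad \beta_n=\varepsilon_{n+1}(\psi^Y_n,\varphi_{n+2}).\tag{10}$$

- If both blocks are nonempty, both sides of (9) equal $\alpha_n$ on $w_nv_nu_{n+2}$, and both equal $\beta_n$ on $v_nu_{n+2}w_{n+2}$.
- If $w$ is empty, the required equation is $\alpha_n=\beta_n$, which follows from (9) for $\varphi$.
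- If $uv$ is empty, it is $\alpha_n=\beta_{n-2}$, which follows from (9) for $\psi$.
- If both are empty, all the $\alpha_n,\beta_n$ therefore agree. We define $\psi\circ\varphi$ to be their common value.

Write $|\psi|$ for the window form on $u_0,Y_0,v_0$, and $|\chi|=\chi$ for a form on the empty word. Then $|\psi\circ\varphi|=|\psi|\circ\varphi_0$.

Each component of an iterated substitution is obtained by rooting the tree of substitutions at the entry in question and composing the corresponding components in $N$. This does not depend on the order of substitution. So associativity and interchange hold whenever the result has components. When it has none, they follow from the formula for $|-|$.

The form on $X,X^+$ with identity components serves as both $1_X$ and $\varepsilon_X$. The maps (3) merely reindex components. Thus $\mathrm{Chu}(N)$ is paired, functorially in $N$.

If $N$ is already paired, each object $a$ gives a sequence $(a_n)$ with $a_0=a$ and $a_{n+1}=a_n^+$. For such objects, (3) shows that any one window form extends uniquely to all components and windows. So $|-|$ is bijective, and its inverse gives a fully faithful paired functor $N\to\mathrm{Chu}(N)$, natural in paired functors.

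In particular, a multimap $m$ of a paired multicategory has principal components $m_n$. In $H(P)$, the multimap $m_n$ is the same tree as $m$, with all levels shifted by $n$.

### 6.2 The factorisation

**Proposition 12.** Let $p:H\to K$ be a paired functor, with $H$ small and $K$ locally small. Let $W$ be a set of universal multimaps of $H$, closed under $m\mapsto m_n$ for even $n$, whose images in $K$ are universal. Then $p$ factors into paired functors
$$H\xrightarrow{J}\widehat H\xrightarrow{q}K$$
such that:

- $\widehat H$ is locally small and $J$ is fully faithful;
- every multimap $qw\to c$ has an opcartesian lift with source $w$;
- $Jm$ is opcartesian for every $m\in W$.

*Proof.* **Presheaves.** Take the free strict monoidal category on the multimaps of $H$, and invert all arrows $1_u\otimes m\otimes1_v$ with $m\in W$. The result is a small monoidal category. Let $\mathcal V$ be its presheaf category with Day convolution [Da]. It is complete and biclosed.

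By the hypotheses on $W$, the following presheaves belong to $\mathcal V$:
$$h_a=H(-;a),\qquad h=H(-),\qquad k_b=K(p-;b),\qquad k=K(p-).$$
A multimap or form $f$ of $K$ induces, by substitution, a map $k_f$ from $k_{b_1}\otimes\dots\otimes k_{b_r}$ to $k_c$ or $k$.

Define a multicategory with forms $G$, with a functor $\pi:G\to K$, as follows.

- An object over $b$ is a map $\xi:X\to k_b$ in $\mathcal V$.
- A multimap over $f$ is a map $\varphi:X_1\otimes\dots\otimes X_r\to Y$ with $\xi_Y\varphi=k_f(\xi_1\otimes\dots\otimes\xi_r)$.
- A form over $f$ is defined in the same way, with $p:h\to k$ in place of $\xi_Y$.

Call a multimap of $G$ *strong* if $\varphi$ is invertible in $\mathcal V$. Every multimap $f:\pi w\to c$ has a strong lift with source $w$: take $Y=X_1\otimes\dots\otimes X_r$ and $\varphi=1$. Strong multimaps have the opcartesian property for substitution into both forms and multimaps, since we can compose with $\varphi^{-1}$.

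The presheaf $h_a$ is representable before localisation, and remains so afterwards. Thus maps $h_{a_1}\otimes\dots\otimes h_{a_r}\to X$ correspond to elements of $X(a_1,\dots,a_r)$. It follows that $a\mapsto(p:h_a\to k_{pa})$ is a fully faithful functor $H\to G$ over $K$. It sends $W$ to strong multimaps.

For $a\in H$, the maps (3) remain bijective in $G$, for arbitrary words $w$ of $G$. Indeed, a map $Z\otimes h_{a^+}\to h$ is the same as a map $Z\to H(-,a^+)\cong h_a$. Likewise a map $Z\otimes h_{a^+}\to k$ is the same as a map $Z\to k_{pa}$, so the compatibility conditions correspond. The other bijection is symmetric.

Let $\widehat H$ be the full part of $\mathrm{Chu}(G)$ on the objects whose image in $\mathrm{Chu}(K)$ comes from $K$. It has a paired functor $q$ to $K$. The composite $H\to\mathrm{Chu}(H)\to\mathrm{Chu}(G)$ gives the fully faithful functor $J$.

**A criterion.** Fix a word $w=X^1,\dots,X^r$ of $\widehat H$ and a multimap $f:qw\to c$. Let $n$ be even, let $z$ be a word of $G$, and let $g:\pi z\to c_{n+1}$. An *$n$-segment on $z$ over $g$* consists of
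$$\begin{aligned}
\theta_i&\in G(X_n^{i+1},\dots,X_n^r,\ z,\ X_{n+2}^1,\dots,X_{n+2}^i)&&(0\le i\le r),\\
\sigma_i&\in G(X_n^{i+1},\dots,X_n^r,\ z,\ X_{n+2}^1,\dots,X_{n+2}^{i-1};\ X_{n+1}^i)&&(1\le i\le r).
\end{aligned}$$
We require $\theta_{i-1}=\varepsilon_n(1,\sigma_i)$ and $\theta_i=\varepsilon_{n+1}(\sigma_i,1)$. We also require these data to lie over the corresponding window forms and components of $f$, with $g$ substituted for $c_{n+1}$.

A lift $\varphi:w\to Y$ of $f$ contains an $n$-segment on $Y_{n+1}$ over the identity, for every even $n$. We claim that $\varphi$ is opcartesian if:

1. every $\varphi_n$ is strong; and
2. for all $n,z,g$, substitution into this segment is a bijection from the multimaps $z\to Y_{n+1}$ over $g$ to the $n$-segments on $z$ over $g$.

To prove this, let $t\in K(c,qv)$, and let $\chi$ be a form on $w,v$ over $t\circ f$. We need a unique form $\psi$ on $Y,v$ over $t$ with $\psi\circ\varphi=\chi$.

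By condition 1, there is exactly one possible component of $\psi$ at each entry coming from $v$. Next, $\chi$ contains an $n$-segment on $v_n$ over the component of $t$ at $c_n$. If $w,v$ are both empty, this segment is $\theta_0=\chi$. By the definition of substitution and (10), substituting $\psi^Y_n$ into the segment of $\varphi$ must give this segment. So condition 2 determines exactly one possible $\psi^Y_n$.

It remains to check (9) for these components. Each window contains one copy $Y_n$, and the two sides of (9) lie over the same window form of $t$. By condition 1, we may compare them after substituting $\varphi_n$. Each side then becomes the corresponding window form of $\chi$. For components at $v$, this is their definition. For components at $Y$, it says that the two forms (10) are the forms $\theta_0,\theta_r$ of $\chi$, which holds by the choice of $\psi^Y_n$.

So $\psi$ is a form, and $\psi\circ\varphi=\chi$ by construction. This proves the claim.

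**Existence of lifts.** For even $n$, let $\varphi_n:w_n\to Y_n$ be a strong lift of $f_n$.

Consider the presheaf on $\mathcal V/k_{c_{n+1}}$ that sends $Z$ to the set of $n$-segments on $Z$ over the identity. Each $\theta_i$ or $\sigma_i$ is a map $A\otimes Z\otimes B\to C$ making a square commute with fixed maps $A\otimes k_{c_{n+1}}\otimes B\to D$ and $C\to D$. The presheaf of such maps is representable, since $\mathcal V$ is biclosed and has pullbacks. The presheaf of segments is a finite limit of these, so it is representable too. Let $Y_{n+1}$ represent it.

The forms $\theta_0,\theta_r$ of the universal segment factor uniquely as
$$\theta_0=\varepsilon_n(\varphi_n,1),\qquad \theta_r=\varepsilon_{n+1}(1,\varphi_{n+2}),$$
with $\varepsilon_n,\varepsilon_{n+1}$ over the pairings of $K$. This defines an object $Y$ of $\widehat H$ over $c$. The $\varphi_n$ and the universal $\sigma_i$ form a multimap $\varphi:w\to Y$ over $f$.

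Condition 1 holds by construction. Condition 2 holds for a single object $z$ over the identity. The general case reduces to this one by taking a strong lift of $g$ with source $z$.

**The multimaps in $W$.** Let $m:w\to a$ belong to $W$. Condition 1 holds for $Jm$ because every $m_n$ lies in $W$.

Since (3) holds in $K$, and in $G$ for objects of $H$, any form $\theta_0$ over the prescribed form of $K$ extends uniquely to a segment. Since $m_n$ is strong, these forms $\theta_0$ correspond to forms on $a_n,z$ over $\varepsilon(1,g)$. By (3), those correspond to multimaps $z\to a_{n+1}$ over $g$. This is condition 2. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** In case (c), let $W_E,W_B$ be the sets of all multimaps described in Proposition 11. They are closed under even shifts of level, and $H(p)$ sends $W_E$ into $W_B$. Otherwise take both sets empty.

Apply Proposition 12 to the functor from $H(B)$ to the terminal paired multicategory, with the set $W_B$. We obtain a fully faithful paired functor $J_B:H(B)\to K$. Every word of $K$ is the source of a universal multimap, and $J_B(W_B)$ consists of universal multimaps. By Lemma 8, $K=Q_{\le1}$ with $Q$ ∗-autonomous.

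Apply Proposition 12 again, to $J_B\circ H(p):H(E)\to K$ and the set $W_E$. We obtain
$$H(E)\xrightarrow{J_E}\widehat H\xrightarrow{q}K.$$
Opcartesian lifts of universal multimaps are universal. By Lemma 8, $\widehat H=Q'_{\le1}$ with $Q'$ ∗-autonomous. By Lemma 9, $q$ extends to a bifibration $Q'\to Q$. Lemma 10 gives fully faithful functors $j_E,j_B$ with $qj_E=j_Bp$. This proves (a).

The projection $B\times_QQ'\to B$ is a bifibration by (F3). The projection to $Q'$ is fully faithful, because $j_B$ is. Hence $j=(p,j_E)$ is fully faithful. Close its image under chosen cartesian lifts, in countably many steps, and let $\widehat E$ be the resulting small full subpolycategory. This proves (b).

In case (c), both $J_B(W_B)$ and $J_E(W_E)$ consist of universal multimaps. By the remark after Lemma 9, $j_B$ and $j_E$ preserve tensors and pars. So does $j$, since the fully faithful functor $\widehat E\to Q'$ reflects them. ∎

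**Proof of Corollary 2.** Take $B=\mathbf 1$ in Theorem 1(b) and (c), and use (F1) and (F3). The converses are immediate. ∎

**Proof of Corollary 3.** Let $\eta:P\to F$ be the universal functor, with $F$ small and ∗-autonomous. Its universal property says that every functor from $P$ to a small ∗-autonomous category is isomorphic to $s\eta$, for a functor $s$ that preserves tensors and pars and is unique up to isomorphism. In the linearly distributive version, $\eta$ and the functors from $P$ are also required to preserve tensors and pars.

We use a fibrational form of Lafont's gluing argument (see [S1]). Factor $\eta=qj$ by Theorem 1, with $q:\widehat P\to F$ a bifibration. By (F3), $\widehat P$ is ∗-autonomous. Its tensors and pars are lifts of those of $F$, so $q$ preserves them.

The universal property gives $s:F\to\widehat P$ with $s\eta\cong j$. Its uniqueness clause gives $qs\cong1_F$. Thus $s$ is faithful and $s\eta$ is fully faithful. It follows that $\eta$ is fully faithful. ∎

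**Proof of Corollary 4.** A bimonoid is a poset with two monotone monoid structures $(\cdot,1)$ and $(+,0)$ satisfying
$$x(y+z)\le xy+z,\qquad (x+y)z\le x+yz .$$
It is therefore a linearly distributive category. Embed it in a small ∗-autonomous category by Corollary 2, and pass to the poset reflection of that category.

This reflection is a bimonoid. The two duals of an element $x$ satisfy
$$x^{l}x\le0,\qquad 1\le x+x^{l},\qquad xx^{r}\le0,\qquad 1\le x^{r}+x,$$
so they are its complements. The composite map preserves all four operations. It reflects the order because the embedding is full. ∎

**Proof of Proposition 5.** Take ten objects $X,Y,Z,V,C,C',D,D',S,T$. Apart from identities, take seven polymaps:
$$f:()\to X,Y,D',\qquad g:C,Y\to Z,D,\qquad k:C',Z,V\to(),$$
$$\mu:C',C\to T,\qquad t:()\to T,\qquad \nu:S\to D,D',\qquad s:S\to().$$

Among these, only $Y$ and $Z$ occur both as an input and as an output. The cut along $Y$ violates planarity on the left, and the cut along $Z$ violates it on the right. So there are no nontrivial cuts, and these data form a planar polycategory.

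The only polymap with input $T$ is $\mathrm{id}_T$, and the only one with consecutive inputs $C',C$ is $\mu$. Thus $\mu$ is a tensor. Dually, $\nu$ is a par. There is no polymap $V\to X$.

Consider a functor to a linearly distributive category that preserves $\mu$ and $\nu$. Suppress it from the notation, and write $\oplus$ for par. Then $t$ and $s$ give maps $I\to C'\otimes C$ and $D\oplus D'\to\bot$. Using the distributors, we obtain in turn
$$Y\to C'\otimes C\otimes Y\to C'\otimes(Z\oplus D)\to(C'\otimes Z)\oplus D,$$
$$I\to X\oplus Y\oplus D'\to X\oplus(C'\otimes Z)\oplus D\oplus D'\to X\oplus(C'\otimes Z),$$
$$V\to\bigl(X\oplus(C'\otimes Z)\bigr)\otimes V\to X\oplus(C'\otimes Z\otimes V)\to X\oplus\bot\cong X .$$
The target has a morphism $V\to X$, so the functor is not full. ∎

## References

- **[Ba]** M. Barr, *Nonsymmetric ∗-autonomous categories*, Theoret. Comput. Sci. 139 (1995).
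- **[BCST]** R. Blute, J. R. B. Cockett, R. A. G. Seely, T. Trimble, *Natural deduction and coherence for weakly distributive categories*, J. Pure Appl. Algebra 113 (1996).
- **[BD]** M. Boyarchenko, V. Drinfeld, *A duality formalism in the spirit of Grothendieck and Verdier*, Quantum Topol. 4 (2013).
- **[Bl]** N. Blanco, *Bifibrations of polycategories and classical multiplicative linear logic*, PhD thesis, arXiv:2305.15139.
- **[BZ]** N. Blanco, N. Zeilberger, *Bifibrations of polycategories and classical linear logic*, Electron. Notes Theor. Comput. Sci. 352 (2020).
- **[CKS]** J. R. B. Cockett, J. Koslowski, R. A. G. Seely, *Morphisms and modules for poly-bicategories*, Theory Appl. Categ. 11 (2003).
- **[CS]** J. R. B. Cockett, R. A. G. Seely, *Weakly distributive categories*, J. Pure Appl. Algebra 114 (1997).
- **[CSZ]** B. Clarke, G. Scherer, N. Zeilberger, *The free bifibration on a functor*, arXiv:2511.07314.
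- **[Da]** B. Day, *On closed categories of functors*, Lecture Notes in Math. 137 (1970).
- **[De]** A. Delpeuch, *Autonomization of monoidal categories*, arXiv:1411.3827.
- **[DP]** K. Došen, Z. Petrić, *Graphs of plural cuts*, arXiv:1104.4064.
- **[GP]** N. Galatos, A. Přenosil, *Complemented MacNeille completions and algebras of fractions*, arXiv:2111.09804.
- **[Hy]** J. M. E. Hyland, *Proof theory in the abstract*, Ann. Pure Appl. Logic 114 (2002).
- **[Ko]** J. Koslowski, *A monadic approach to polycategories*, Theory Appl. Categ. 14 (2005).
- **[Me]** O. Merzouga, *A fibrational framework for multi-conclusion logics*, arXiv:2610.36552.
- **[S1]** M. Shulman, *∗-Autonomous envelopes and conservativity*, arXiv:2004.08487.
- **[S2]** M. Shulman, *LNL polycategories and doctrines of linear logic*, Log. Methods Comput. Sci. 19(2) (2023).
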